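\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\Hl}{\overleftarrow{H}}
\newcommand{\Hr}{\overrightarrow{H}}
\newcommand{\sgl}{\overleftarrow{\sigma}}
\newcommand{\sgr}{\overrightarrow{\sigma}}
\newcommand{\gr}{\circledast}

\begin{document}

\title{Local convergence of critical random trees by grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of He states that a critical Galton-Watson tree or L\'evy tree,
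conditioned on a large value of a monotone functional, converges locally to the
corresponding immortal tree. We give a simpler proof, based on one observation:
if a tree with a large value is grafted at a given height on a tree with a small
value, then both trees can be read off from the result. For Galton-Watson trees
this is a weight-preserving injection, and the theorem follows directly from the
definitions, with an explicit total variation bound. For L\'evy trees the same
injection removes the need for the branching property and for the local times of
the height process.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Kesten \cite{K86} showed that a critical Galton-Watson tree (GW tree) conditioned
to be high converges locally to a size-biased tree with an infinite spine, the
\emph{immortal tree}. Duquesne \cite{D09} proved the analogue for L\'evy trees.
Abraham and Delmas \cite{AD14} found the same limit for GW trees under many other
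conditionings. He \cite[Theorems 2.1 and 4.1]{H15} then showed, for both kinds of
trees, that one may condition on $\{A>n\}$ for any functional $A$ whose value on a
subtree never exceeds its value on the whole tree. Why is this monotonicity enough?

Here is a direct answer. Let $\Gamma_b$ be the immortal tree with everything above
its spine node of height $b$ removed. Grafting an independent conditioned tree at
that node does not change the first $b$ generations. If $A(\Gamma_b)\le n$, then
monotonicity shows both that the result satisfies $A>n$ and that the grafting point
can be recognized in it. So grafting is injective, and by criticality it preserves
weights. Hence the first $b$ generations of the conditioned tree and of the
immortal tree are at total variation distance at most
\[
\bP[A(\Gamma_b)>n].
\]
This tends to $0$ because $A(\Gamma_b)$ is a finite random variable that does not
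depend on $n$. We carry out this argument for GW trees in Theorem \ref{t:GW} and
for L\'evy trees in Theorem \ref{t:L}, in both cases under the hypotheses of
\cite{H15}. The other topics of that paper (conditioning on $\{A=n\}$, ratio
limits and continuous-state branching processes) are not considered.

We now compare with the two closest proofs. The discrete proof in \cite{H15} is
already short, so the gain lies in what has to be used. That proof combines
Kesten's size-biasing formula, the branching property at height $b$, and the
asymptotics of the probability that some subtree above height $b$ satisfies $A>n$.
We need none of these. We keep its last step, that a lower bound between
probability measures also gives an upper bound. The second proof is in the lecture
notes of Abraham and Delmas \cite{AD15}, which treat monotone functionals of GW
trees by the grafting method of \cite{AD14}. The elementary identity
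\eqref{e:graft} below is the starting point of that method, and the spine weights
behind it are classical \cite{LPP95}. The grafting events used there overlap, and
a separate topological lemma is needed to show that they determine convergence.
Our new step is to use monotonicity a second time. This makes the events disjoint,
so that their probabilities can simply be added.

For L\'evy trees, \cite{H15} uses the Bismut decomposition with respect to the
local time at height $b$, the branching property at that height, and information
on the support of the local time. We use the Bismut decomposition with respect to
Lebesgue measure, due to Duquesne and Le Gall \cite{DL05}, and the strong Markov
property of L\'evy processes. The Bismut decomposition is a statement about the
unconditioned tree, and is what connects it to the definition of the immortal tree.

Among related works, Bouaziz \cite{B23} gives another general criterion for
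convergence to Kesten's tree. Bienvenu, Duchamps, Fuchs and Yu
\cite[Appendix A.5]{BDFY24} bound the total variation distance to Kesten's tree
under size conditioning and moment assumptions. Abraham and Delmas \cite{AD26}
represent L\'evy trees with prescribed height, maximal degree or mass by
truncating or transforming the immortal tree.

Section \ref{s:GW} contains the whole proof for GW trees. Section \ref{s:prelim}
sets up L\'evy trees, and Section \ref{s:L} repeats the argument for them.

\section{Local convergence of critical GW trees}\label{s:GW}

\subsection{Preliminaries on GW trees}

Trees are rooted, ordered and locally finite, and nodes are labelled as usual by
words in $\mN=\{1,2,\ldots\}$. For a node $u$ of a tree $\bt$, let $k_u(\bt)$ be
its number of children and $\bt_u=\{v:uv\in\bt\}$ the subtree at $u$. Let
$r_b(\bt)$ be the tree formed by the nodes of height at most $b$. Local convergence
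in distribution of random trees means convergence in distribution of their images
under $r_b$, for each $b\in\mN$.

Fix a critical offspring distribution $p$, so $\sum_k kp_k=1$, with $p_1\ne1$. The
GW tree $\tau$ is a.s.\ finite, and $\bP[\tau=\bt]=\prod_{u\in\bt}p_{k_u(\bt)}$ for
every finite tree $\bt$. In the \emph{immortal tree} $\tau^*$, nodes are normal or
special and reproduce independently, starting from a special root. A normal node
has $k$ children with probability $p_k$, all normal. A special node has $k$
children with probability $kp_k$; one of them, chosen uniformly, is special and the
others are normal.

Let $\Gamma_b$ be obtained from $\tau^*$ by marking the special node of height $b$
and deleting its strict descendants. Then $r_b(\Gamma_b)=r_b(\tau^*)$. Also
$\Gamma_b$ is a.s.\ finite, since it consists of a finite path and finitely many GW
trees.

For a finite tree $\gamma$ with a marked leaf $x$ of height $b$, and a finite tree
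$\bt$, let $\gamma\gr\bt=\gamma\cup\{xu:u\in\bt\}$ be the unmarked tree obtained by
grafting $\bt$ at $x$. A special node has $k$ children with a prescribed one
special with probability $kp_k/k=p_k$. Hence
$\bP[\Gamma_b=\gamma]=\prod_{u\in\gamma\setminus\{x\}}p_{k_u(\gamma)}$, and so
\begin{equation}\label{e:graft}
\bP[\tau=\gamma\gr\bt]=\bP[\Gamma_b=\gamma]\,\bP[\tau=\bt].
\end{equation}

\subsection{The tail version of local convergence}

Let $A$ be a function from finite trees to $[0,\infty)$ with the
\emph{monotonicity property}
\begin{equation}\label{e:mono}
A(\bt_u)\le A(\bt)\quad\text{for all finite $\bt$ and all }u\in\bt.
\end{equation}
Marks are ignored when $A$ or $r_b$ is applied. Put $v_n=\bP[A(\tau)>n]$ and
$\bP_n=\bP[\,\cdot\mid A(\tau)>n]$.

\begin{theo}\label{t:GW}
Let $p$ be critical, let $A$ satisfy \eqref{e:mono}, and suppose that $v_n>0$ for
all $n$. For all $b,n\in\mN$ and every set $B$ of finite trees,
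\begin{equation}\label{e:TV}
\big|\bP_n[r_b(\tau)\in B]-\bP[r_b(\tau^*)\in B]\big|\le\bP[A(\Gamma_b)>n].
\end{equation}
In particular, $\operatorname{dist}(\tau\mid A(\tau)>n)\to
\operatorname{dist}(\tau^*)$ as $n\to\infty$.
\end{theo}

\begin{proof}
Consider the pairs $(\gamma,\bt)$ as in \eqref{e:graft} with
$A(\gamma)\le n<A(\bt)$. The subtree of $\gamma\gr\bt$ at the marked node $x$ is
$\bt$, and its subtrees at the other nodes of height $b$ are subtrees of $\gamma$.
By \eqref{e:mono}, $A(\gamma\gr\bt)>n$, and $x$ is the only node of height $b$ whose
subtree satisfies $A>n$. Thus $(\gamma,\bt)\mapsto\gamma\gr\bt$ is an injection of
these pairs into $\{A>n\}$. Since $r_b(\gamma\gr\bt)=r_b(\gamma)$, summing
\eqref{e:graft} over those pairs with $r_b(\gamma)\in B$ gives
\[
\bP[r_b(\tau)\in B,\ A(\tau)>n]\ \ge\ \bP[r_b(\tau^*)\in B,\ A(\Gamma_b)\le n]\,v_n.
\]
Divide by $v_n$, and do the same for the complement of $B$, to get \eqref{e:TV}.
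Its right side tends to $0$ because $A(\Gamma_b)<\infty$ a.s.
\end{proof}

The bound also gives rates. We illustrate this with the width $W(\bt)$, the largest
size of a generation of $\bt$, which is the example of \cite[Corollary 2.2]{H15}.

\begin{cor}
If $p$ is critical, then
$\operatorname{dist}(\tau\mid W(\tau)>n)\to\operatorname{dist}(\tau^*)$. If $p$ has
finite variance, then for $A=W$ the left side of \eqref{e:TV} is at most
$b\operatorname{Var}(p)/n$.
\end{cor}

\begin{proof}
The width satisfies \eqref{e:mono}, and $v_n>0$ because $p_k>0$ for some $k\ge2$.
Let $Z_h$ count the normal nodes of $\Gamma_b$ at height $h$. A special node has on
average $\sum_k k(k-1)p_k=\operatorname{Var}(p)$ normal children, so $Z$ is a
submartingale with $\bE[Z_h]=(h\wedge b)\operatorname{Var}(p)$. Since
$W(\Gamma_b)\le1+\sup_hZ_h$, Doob's maximal inequality gives the bound.
\end{proof}

\section{Preliminaries on L\'evy trees}\label{s:prelim}

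The definitions and standard facts recalled here can be found in \cite{DL02,D09}.

\subsection{Branching mechanisms and height processes}

Fix a critical branching mechanism
\[
\Phi(\lambda)=\beta\lambda^2+\int_{(0,\infty)}
(e^{-\lambda\theta}-1+\lambda\theta)\,\pi(d\theta)
\qquad\text{with}\qquad\int_1^\infty\frac{d\lambda}{\Phi(\lambda)}<\infty,
\]
where $\beta\ge0$ and $\int(\theta\wedge\theta^2)\,\pi(d\theta)<\infty$. Let $X$ be
the spectrally positive L\'evy process with
$\bE[e^{-\lambda X_t}]=e^{t\Phi(\lambda)}$. Its running infimum $I$ is continuous,
is negative at all positive times, and tends to $-\infty$. Its height process $H$
is continuous and vanishes exactly when $X=I$. On each excursion interval of $X-I$,
the path of $H$ is a function of that excursion. So $H$ is also defined under the
excursion measure $\bN$ of $X-I$, which we normalize by taking $-I$ as local time.

Let $\mC_0$ be the space of \emph{excursions}: continuous functions $\omega$ on
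$[0,\infty)$ that are positive on some bounded interval $(0,\zeta(\omega))$ and zero
elsewhere. Under $\bN$ we have $H\in\mC_0$, and we identify $H$ with the L\'evy tree
that it codes.

A \emph{marked excursion} is a pair $\gamma=(\omega,s)$ with $\omega\in\mC_0$ and
$0<s<\zeta(\omega)$. The height of the mark is $\omega_s$. To graft
$\omega'\in\mC_0$ on $\gamma$, insert it at time $s$: with $\zeta'=\zeta(\omega')$,
\[
(\gamma\gr\omega')_t=
\begin{cases}
\omega_t,&t\le s,\\
\omega_s+\omega'_{t-s},&s\le t\le s+\zeta',\\
\omega_{t-\zeta'},&t\ge s+\zeta'.
\end{cases}
\]
If $\omega'$ is itself marked at $s'$, we mark the result at $s+s'$. A function on
$\mC_0$ is applied to a marked excursion by ignoring the mark.

\subsection{Continuum immortal trees}

Let $(X',I',H')$ be a copy of $(X,I,H)$, and let $(U,V)$ be a bivariate subordinator
with Laplace exponent $(\Phi(p)-\Phi(q))/(p-q)$, read as $\Phi'(p)$ when $p=q$. Take
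$X$, $X'$ and $(U,V)$ independent. Both $U$ and $V$ have the unbounded exponent
$\Phi(p)/p$. They are therefore strictly increasing, and their right-continuous
inverses are continuous. The \emph{continuum immortal tree} is the pair of left and
right height processes
\[
\Hl_t=H_t+U^{-1}_{-I_t},\qquad \Hr_t=H'_t+V^{-1}_{-I'_t},\qquad t\ge0.
\]
They are continuous, start at $0$, are positive for $t>0$, and tend to $\infty$.

For $b>0$, let $\sgl_b$ and $\sgr_b$ be their last passage times at level $b$. Let
$\Gamma_b$ be the excursion that follows $\Hl$ up to time $\sgl_b$ and then follows
$\Hr$ backwards from time $\sgr_b$ to time $0$. We mark it at $\sgl_b$, so the mark
has height $b$. This is again the immortal tree with its spine cut at height $b$.

The next two facts take the place of \eqref{e:graft}. The first is the Bismut
decomposition, which we quote.

\begin{prop}[Duquesne and Le Gall]\label{p:B}
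For every nonnegative measurable function $G$ of a marked excursion,
\begin{equation}\label{e:B}
\bN\Big[\int_0^\zeta G(H,s)\,ds\Big]=\int_0^\infty\bE[G(\Gamma_a)]\,da.
\end{equation}
\end{prop}

This is the critical case of \cite[Lemma 3.4]{DL05}. It is written in terms of
$\Hl$ and $\Hr$, level by level, in \cite[Lemma 3.2]{D09}, and \eqref{e:B} is the
integral of that formula over the level. Those statements are phrased for the two
stopped paths on either side of $s$. These determine the marked excursion, since
height processes have no interval of constancy.

The second fact is that the immortal tree starts afresh at each height of its spine.

\begin{lem}\label{l:R}
For each $b>0$ there is a copy $(\Gamma^+_a)_{a>0}$ of $(\Gamma_a)_{a>0}$,
independent of $\Gamma_b$, such that $\Gamma_{b+a}=\Gamma_b\gr\Gamma^+_a$ for all
$a>0$.
\end{lem}

\begin{proof}
Let $T=\inf\{t:-I_t>U_b\}$. Then $X_T=I_T=-U_b$ and $H_T=0$. Hence $\Hl_T=b$ and
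$\Hl_t>b$ for $t>T$, so $T=\sgl_b$. Put $X^+=X_{T+\cdot}-X_T$ and
$U^+=U_{b+\cdot}-U_b$. The process $X^+$ has height process $H_{T+\cdot}$ and
running infimum $I_{T+\cdot}+U_b$, and $U^{-1}_{U_b+x}=b+(U^+)^{-1}_x$ for $x\ge0$.
Thus $\Hl_{T+\cdot}-b$ is the left height process built from $(X^+,U^+)$. The same
holds on the right, with $T'=\sgr_b$, $X'^+$ and $V^+$.

Apply the strong Markov property to $X$ and $X'$ conditionally on $(U,V)$, and then
the independence of the increments of $(U,V)$. This shows that
$(X^+,X'^+,U^+,V^+)$ is a copy of $(X,X',U,V)$, independent of $X$ up to time $T$,
$X'$ up to time $T'$ and $(U,V)$ up to time $b$. These last paths determine
$\Gamma_b$. It remains to build $\Gamma^+$ from the copy.
\end{proof}

\section{Local convergence of critical L\'evy trees}\label{s:L}

The \emph{sub-excursions of $\omega\in\mC_0$ above height $b$} are the excursions
$\omega_{(g+\cdot)\wedge d}-b$, where $(g,d)$ runs over the components of
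$\{t:\omega_t>b\}$. Let $A:\mC_0\to[0,\infty)$ be measurable, with the monotonicity
property
\begin{equation}\label{e:Lmono}
A(\omega')\le A(\omega)\quad\text{whenever $\omega'$ is a sub-excursion of $\omega$
above some }b>0.
\end{equation}
Put $v_r=\bN[A(H)>r]$, and $\bN_r=\bN[\,\cdot\mid A(H)>r]$ if $0<v_r<\infty$.

\begin{theo}\label{t:L}
Let $\Phi$ be critical, let $A$ satisfy \eqref{e:Lmono}, and suppose that
$0<v_r<\infty$ for all large $r$. As $r\to\infty$, the law of
$(H_{t\wedge\zeta},H_{(\zeta-t)_+})_{t\ge0}$ under $\bN_r$ converges to the law of
$(\Hl_t,\Hr_t)_{t\ge0}$ in total variation on every bounded time interval, and hence
weakly in $\mC([0,\infty),\mR^2)$.
\end{theo}

\begin{proof}
Fix $b>0$ and $r$ with $0<v_r<\infty$. Suppose that $\omega$ has exactly one
sub-excursion above $b$ satisfying $A>r$, and let $(g,d)$ be its interval. Then we
set $w(\omega,s)=1/(d-g)$ for $g<s<d$. In all other cases we set $w(\omega,s)=0$. As
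in the discrete case, monotonicity is used twice:
\begin{itemize}
\item[(i)] $\int_0^{\zeta(\omega)}w(\omega,s)\,ds\le\mathbf{1}\{A(\omega)>r\}$.
\item[(ii)] If $\gamma$ is marked at height $b$ and $A(\gamma)\le r<A(\omega)$, then
$w(\gamma\gr(\omega,s))=1/\zeta(\omega)$ for $0<s<\zeta(\omega)$. Indeed, the
sub-excursions of $\gamma\gr\omega$ above $b$ are $\omega$ and those of $\gamma$, and
the latter satisfy $A\le r$.
\end{itemize}
Let $F\ge0$ be measurable on $\mC_0$, and put $G(\omega,s)=F(\omega)w(\omega,s)$.
Then
\begin{align*}
\bN[F(H);\,A(H)>r]
&\ge\int_b^\infty\bE[G(\Gamma_a)]\,da
&&\text{by (i) and \eqref{e:B}}\\
&=\int_0^\infty\bE[G(\Gamma_b\gr\Gamma^+_a)]\,da
&&\text{by Lemma \ref{l:R}}\\
&=\bE\,\bN\Big[\int_0^\zeta G(\Gamma_b\gr(H,s))\,ds\Big]
&&\text{by \eqref{e:B} for $\Gamma^+$}\\
&\ge\bE\,\bN[F(\Gamma_b\gr H);\,A(\Gamma_b)\le r<A(H)]
&&\text{by (ii),}
\end{align*}
where $\bE$ acts on $\Gamma_b$ and $\bN$ on $H$ in the last two lines.

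Fix $t>0$, and write $R(\omega)=(\omega_u,\omega_{(\zeta(\omega)-u)_+})_{u\le t}$ and
$R^*=(\Hl_u,\Hr_u)_{u\le t}$. If $\sgl_b\wedge\sgr_b\ge t$, then
$R(\Gamma_b\gr\omega)=R^*$ for every $\omega\in\mC_0$. Take
$F=\mathbf{1}\{R\in B\}$ for a Borel set $B$, divide by $v_r$, and do the same for
the complement of $B$. This gives
\[
\big|\bN_r[R(H)\in B]-\bP[R^*\in B]\big|
\le\bP[A(\Gamma_b)>r]+\bP[\sgl_b\wedge\sgr_b<t].
\]
The first term tends to $0$ as $r\to\infty$. The second is at most
$\bP[\Hl_t\vee\Hr_t>b]$, which tends to $0$ as $b\to\infty$.
\end{proof}

\begin{rem}
The proof also allows $A=\infty$ on an $\bN$-null set. By \eqref{e:B}, we then have
$A(\Gamma_b)<\infty$ a.s.\ for Lebesgue-almost every $b$, and we let $b\to\infty$
along such values.
\end{rem}

\end{document}
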